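\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ct}{\mathcal{C}_\theta}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title[A height estimate for the logarithmic Gauss curvature flow]
{A height estimate for the capillary logarithmic Gauss curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mei and Weng that, for an acute
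contact angle, the capillary logarithmic Gauss curvature flow converges to a
translating solution once the initial hypersurface is suitably dilated. The
proof rests on a new estimate: along the flow, a bound for the height of the
hypersurface alone bounds its principal curvature radii. No symmetry is
assumed, and no existence theorem for a Minkowski problem is used.
\end{abstract}
\maketitle

\section{Introduction}

Minkowski's problem is to recover a convex body from its surface area measure.
For smooth data, one prescribes the Gauss curvature $K$ as a function $f$ of the
normal, and smooth solutions were constructed by Nirenberg \cite{Nir},
Pogorelov \cite{Pog}, and Cheng and Yau \cite{CY}. Chou and Wang \cite{CW} found
a parabolic construction. They moved a closed convex hypersurface with speed
$\log(K/f)$ and showed that one dilation of the initial hypersurface leads to a
translating solution.

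The capillary version of the problem concerns hypersurfaces in a half-space
with a fixed contact angle $\theta$. Mei, Wang and Weng \cite{MWW} solved it for
$\theta\le\pi/2$, and Hu, Ivaki and Scheuer \cite{HIS} gave different a priori
estimates for acute angles. Capillary Gauss curvature flows appear in
\cite{MWW-GCF,HHI}, and \cite{HHI} obtains a flow solution for even data. Mei
and Weng \cite{MW} then proved the capillary analogue of the Chou--Wang
convergence theorem with no symmetry hypothesis. Their central estimate bounds
the principal curvature radii by a subquadratic power of the outer radius. It
is obtained relative to a moving center, whose speed has to be estimated
together with the curvature.

In this paper we give a simpler proof of their theorem. We measure the size of a
hypersurface by a single number, its height, and we estimate the curvature with
a test function that is invariant under horizontal translations.

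We keep the notation of \cite{MW}. Fix $n\ge2$ and $\theta\in(0,\pi/2)$, and let
$\RR^{n+1}_+=\{x_{n+1}>0\}$. Vectors in $\p\RR^{n+1}_+$ are called
\emph{horizontal}. A compact hypersurface $\Sigma$, properly embedded in
$\overline{\RR^{n+1}_+}$, is \emph{capillary} if its outward unit normal
satisfies $\ip{\nu}{E_{n+1}}=\cos\theta$ along
$\p\Sigma\subset\p\RR^{n+1}_+$. If $\Sigma$ is strictly convex, it bounds a
convex body $\widehat\Sigma$ together with a flat part in $\p\RR^{n+1}_+$, and
$\widetilde\nu=\nu-\cos\theta E_{n+1}$ maps it diffeomorphically onto the cap
\[
 \Ct=\{\xi\in\overline{\RR^{n+1}_+}:|\xi+\cos\theta E_{n+1}|=1\}.
\]
Given a positive $f\in C^\infty(\Ct)$, we consider strictly convex capillary
hypersurfaces $\Sigma_t$ whose embeddings evolve by
\begin{equation}\label{flow}
 \p_tX=-\Big(\log\frac{K}{f(\widetilde\nu)}\Big)\widetilde\nu .
\end{equation}

Let $\sigma$, $\n$ and $\mu$ be the round metric, connection and outward unit
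conormal of $\Ct$. On $\Ct$ we write
\[
 \nu=\xi+\cos\theta E_{n+1},\qquad s=\ip{\nu}{E_{n+1}}\in[\cos\theta,1],\qquad
 \ell=1-s\cos\theta\in[1-\cos\theta,1).
\]
We call $h\in C^2(\Ct)$ \emph{admissible} if $A=A[h]:=\n^2h+h\sigma>0$ and
\begin{equation}\label{robin}
 \n_\mu h=\cot\theta\,h\qquad\text{on }\p\Ct .
\end{equation}
The smooth admissible functions are exactly the support functions of smooth
strictly convex capillary hypersurfaces. The inverse of $\widetilde\nu$ is
$X=\n h+h\nu$, the eigenvalues of $A$ are the principal curvature radii, and
$K=1/\det A$; see \cite[Lemma~2.4 and Proposition~2.6]{MWWX}. Up to
reparametrization, \eqref{flow} is the equation
\begin{equation}\label{scalar}
 \p_th=\ell F,\qquad F=F[h]:=\log\det A+\log f,
\end{equation}
for admissible functions $h(\cdot,t)$; see \eqref{Xt} below. Solutions are
understood to be $C^{2,1}$ up to $t=0$ and smooth for $t>0$.

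The following is \cite[Theorem~1.1]{MW}, together with the uniqueness of the
dilation, which is also proved there.

\begin{thm}\label{main}
Let $\theta\in(0,\pi/2)$, let $f\in C^\infty(\Ct)$ be positive, and let $X_0$
parametrize a smooth strictly convex capillary hypersurface. There is a unique
horizontal vector $\eta$ such that
\begin{equation}\label{eta}
 \int_{\Ct}\frac{\xi_i}{e^{\ip{\eta}{\xi}/\ell}f}\,d\sigma=0,
 \qquad i=1,\dots,n.
\end{equation}
For exactly one $\tau>0$, the solution of \eqref{flow} starting from $\tau X_0$
exists for all time and, in the capillary Gauss map parametrization,
\[
 X(\cdot,t)+t\eta\to X^*\quad\text{in }C^\infty(\Ct)\quad\text{as }t\to\infty,
\]
where $X^*$ is a smooth strictly convex capillary hypersurface with Gauss
curvature $e^{\ip{\eta}{\xi}/\ell}f$.
\end{thm}

As in \cite{MW}, one recovers the existence theorem of \cite{MWW} for acute
angles and smooth data.

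\begin{cor}
A positive $f\in C^\infty(\Ct)$ is the Gauss curvature of a smooth strictly
convex capillary hypersurface if and only if
\begin{equation}\label{balance}
 \int_{\Ct}\frac{\xi_i}{f}\,d\sigma=0,\qquad i=1,\dots,n.
\end{equation}
\end{cor}

\begin{proof}
Necessity is the identity \eqref{closed} below. Conversely, \eqref{balance}
says that $\eta=0$ in Theorem~\ref{main}.
\end{proof}

We now describe the proof. Let $y=\ip{X}{E_{n+1}}$ be the vertical coordinate
and $H=\tr A$. The new step, Proposition~\ref{radii}, applies the maximum
principle to
\[
 P=H+\tfrac12y^2+(k-m\xi_{n+1})\,y
\]
with constants $k$ and $m$. The term $ky$ excludes a boundary maximum. The
evolution of $H$ contains the unbounded term $nF$, which is controlled by
$-m\xi_{n+1}y$ near the top of the hypersurface and by $y^2/2$ elsewhere. So a
bound for the height gives a bound for $H$. This removes the moving center and
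the subquadratic estimate of \cite{MW}. It also lets us select $\tau$ by
connectedness, using two stationary caps as barriers, with no analysis of the
solutions that shrink or expand.

The other ideas have earlier sources. Selecting a dilation is due to Chou and
Wang \cite{CW}, and Lemma~\ref{height} is a one-variable form of their radius
inequality. The boundary computation for $H$ is that of
\cite{HIS,MWW-GCF,HHI,MW}. The bound for $K$ is a variant of Tso's argument
\cite{Tso}. The final convergence argument, by a monotone functional and
weighted moments, is a condensed version of \cite[Section~5]{MW}. We prove all
of these steps here. Besides the description of support functions above, we
quote only standard parabolic theory (Section~\ref{sec:reg}) and the fact that
a convex body is determined up to translation by its surface area measure.

\medskip
\noindent\textit{Organization of the paper.}
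Section~\ref{sec:pre} contains three elementary lemmas.
Section~\ref{sec:est} bounds the curvature in terms of the height.
The dilation is chosen in Section~\ref{sec:scale}, and convergence is proved in
Section~\ref{sec:conv}.

\section{Preliminaries}\label{sec:pre}

We use orthonormal frames and the summation convention, and $(A^{ij})=A^{-1}$.
The tensor $\n A$ is totally symmetric, and
\begin{equation}\label{s}
 \n^2s=-s\sigma,\qquad |\n s|^2=1-s^2,\qquad A[\ell]=\sigma,\qquad
 \n\ell+\ell\nu=\xi .
\end{equation}
The function $\ell$ satisfies \eqref{robin}. So does $\ip{x}{\xi}$ for horizontal
$x$, and $A[\ip{x}{\xi}]=0$. Adding $\ip{x}{\xi}$ to $h$ translates $X$ by $x$
and preserves \eqref{scalar}.

Along \eqref{scalar} and for $t>0$, both $\ell$ and $\p_th=\ell F$ satisfy
\eqref{robin}. Together with \eqref{s}, this gives
\begin{equation}\label{Xt}
 \n_\mu F=0\quad\text{on }\p\Ct,\qquad\qquad \p_tX=F\xi+\ell\,\n F .
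\end{equation}
The term $F\xi$ is the velocity in \eqref{flow}. The term $\ell\,\n F$ is
tangent to $\Sigma_t$, and tangent to $\p\Sigma_t$ at the boundary, so a
reparametrization removes it.

\subsection{A monotonicity formula}
Write $\xi'=(\xi_1,\dots,\xi_n)$, which is the horizontal part of $\nu$. The
area element of $\Sigma$ is $\det A\,d\sigma$, so the divergence theorem on
$\widehat\Sigma$ gives
\begin{equation}\label{closed}
 \int_{\Ct}\xi'\det A\,d\sigma=0 .
\end{equation}
Following \cite{MW}, for a solution of \eqref{scalar} we put
\[
 \cJ=\int_{\Ct}\frac hf\,d\sigma-\Vol(\widehat\Sigma_t),\qquad
 D=\int_{\Ct}\frac\ell f\,(e^F-1)F\,d\sigma,\qquad
 M=\int_{\Ct}\frac{h\,\xi'}{\ell f}\,d\sigma .
\]

\begin{lem}\label{mono}
We have $\cJ'=-D\le0$. If $f$ satisfies \eqref{balance}, then
$|M'|\le D/(1-\cos\theta)$.
\end{lem}

\begin{proof}
The flat part of $\widehat\Sigma_t$ stays in a fixed hyperplane, so the volume
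has derivative $\int\p_th\,\det A\,d\sigma$. Since $\det A=e^F/f$, we get
$\cJ'=-D$. By \eqref{balance} and \eqref{closed},
\[
 M'=\int_{\Ct}\frac{\xi'}f\,F\,d\sigma
   =-\int_{\Ct}\frac{\xi'}f\,(e^F-1-F)\,d\sigma .
\]
Now use $0\le e^F-1-F\le(e^F-1)F$ and $|\xi'|\le1\le\ell/(1-\cos\theta)$.
\end{proof}

\subsection{Comparison principle}
An admissible $h$ is a \emph{subsolution} if $\p_th\le\ell F[h]$, and a
\emph{supersolution} if the reverse inequality holds.

\begin{lem}\label{contact}
\textup{(i)} Let $W$ be continuous on $\Ct\times[t_0,t_1]$, positive at $t=t_0$,
and smooth and satisfying \eqref{robin} for $t>t_0$. If $W$ is not everywhere
positive, then at some point with $t>t_0$,
\[
 W=0,\qquad \p_tW\le0,\qquad A[W]\ge0 .
\]
\textup{(ii)} Let $h_1$ be a subsolution, $h_2$ a supersolution, and
$\varepsilon>0$. If $h_2-h_1>\varepsilon\ell$ at some time, then this remains
true as long as both exist.
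\end{lem}

\begin{proof}
(i) Take a zero of $W$ at the first possible time. There $\p_tW\le0$, and $W$
has a spatial minimum. We have $\n W=0$ even if the point is on the boundary,
because then $\n_\mu W=\cot\theta\,W=0$. Hence $\n^2W(v,v)\ge0$ for all inward
directions $v$. By evenness and continuity in $v$, this holds for all $v$.

(ii) Apply (i) to $W=h_2-h_1-\varepsilon\ell$. At the resulting point we would
have $A[h_2]\ge A[h_1]+\varepsilon\sigma$, and therefore
$\p_tW\ge\ell(F[h_2]-F[h_1])>0$, a contradiction.
\end{proof}

\subsection{The height}
Let $o=(1-\cos\theta)E_{n+1}$ be the pole of $\Ct$. For admissible $h$, set
\[
 y=\ip{X}{E_{n+1}},\qquad z=h(o),\qquad \bar h=h-\ip{\n h(o)}{\xi},\qquad
 H=\tr A .
\]
The vector $\n h(o)$ is horizontal, and $y,z,\bar h,H$ are unchanged by
horizontal translations. We call $z$ the \emph{height}. The next lemma takes the
place of \cite[Lemma~2.2]{CW} and its capillary versions in \cite{HIS,MWW-W}.

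\begin{lem}\label{height}
We have $z>0$, $0\le y\le z$, and
\[
 z\cos\theta\le\bar h\le z+\sqrt{\pi z\max H}\qquad\text{on }\Ct .
\]
\end{lem}

\begin{proof}
Let $\gamma:[0,\theta]\to\Ct$ be a unit speed geodesic from $o$ to the boundary.
Put $g=\bar h\circ\gamma$ and $a=A(\gamma',\gamma')$, so that $0<a\le\max H$.
Then $g''+g=a$, $g(0)=z$ and $g'(0)=0$, whence
\begin{equation}\label{ode}
 g(r)=z\cos r+\int_0^r\sin(r-u)\,a(u)\,du .
\end{equation}
Along $\gamma$ we have $y=g\cos r-g'\sin r$. Thus $y'=-a\sin r$ and $y(0)=z$,
while $y(\theta)=0$ by \eqref{robin}. This gives
$0\le y\le z=\int_0^\theta a\sin r\,dr$. By \eqref{ode},
$z\cos\theta\le g\le z+\int_0^\theta a$. Finally, since $r\le\frac\pi2\sin r$,
\[
 \Big(\int_0^\theta a\Big)^2=2\int_0^\theta a(r)\int_0^r a(u)\,du\,dr
 \le2\max H\int_0^\theta r\,a(r)\,dr\le\pi z\max H. \qedhere
\]
\end{proof}

\section{Curvature estimates}\label{sec:est}

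In this section $h$ solves \eqref{scalar} on $[0,T)$, where $T\le\infty$, and
$z(t)$ is its height. The letter $C$ denotes positive constants independent of
$t$, which may change from line to line.

\subsection{Evolution equations}
Let
\[
 \cL=\p_t-\ell A^{ij}\n_i\n_j,\qquad \kappa=\tr A^{-1}.
\]

\begin{lem}\label{evol}
For $t>0$, with $C=C(n,\theta,f)$,
\begin{gather}
 \cL H\le-\ell H\kappa+nF+C,\label{LH}\\
 y_i=A_{ij}s_j,\qquad |\cL y-\xi_{n+1}F|\le C.\label{Ly}
\end{gather}
On $\p\Ct$, with $A_{nn}=A(\mu,\mu)$,
\begin{equation}\label{bdry}
 \n_\mu y=-\sin\theta\,A_{nn},\qquad \n_\mu H\le-A_{nn}\n_\mu\log f .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{s},
$\p_tH=(\Delta+n)(\ell F)=\ell\Delta F+2\ip{\n\ell}{\n F}+nF$. The commutation
formula $\Delta A_{ij}=H_{ij}+nA_{ij}-H\sigma_{ij}$ on the unit sphere gives
\[
 \Delta F=A^{ij}H_{ij}+n^2-H\kappa-Q+\Delta\log f,\qquad
 Q:=A^{ip}A^{jq}\n_kA_{ij}\n_kA_{pq}.
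\]
By the Cauchy--Schwarz inequality, $Q\ge\frac1n|\n\log\det A|^2$. Hence
$2\ip{\n\ell}{\n F}\le\ell Q+C$, and \eqref{LH} follows.

Differentiating $y=h_ks_k+hs$ gives $y_i=A_{ik}s_k$ and
$y_{ij}=s_k\n_kA_{ij}-sA_{ij}$. By \eqref{Xt},
$\p_ty=\xi_{n+1}F+\ell\ip{\n F}{\n s}$. Therefore
\[
 \cL y=\xi_{n+1}F+\ell\ip{\n\log f}{\n s}+n\ell s,
\]
which proves \eqref{Ly}.

On $\p\Ct$ we have $y=0$ and $\n s=-\sin\theta\,\mu$. In a frame with $e_n=\mu$,
the formula for $y_i$ yields the first part of \eqref{bdry}, and also
$A_{\alpha n}=0$ for $\alpha<n$. So we may assume that $A$ is diagonal at the
point considered. The principal curvatures of $\p\Ct$ in $\Ct$ equal
$\cot\theta$. Differentiating $A_{\alpha n}=0$ along the boundary and using the
symmetry of $\n A$, we obtain
\[
 \n_nA_{\alpha\alpha}=\cot\theta\,(A_{nn}-A_{\alpha\alpha}),\qquad\alpha<n .
\]
The condition $\n_\mu F=0$ reads $\sum_i\n_nA_{ii}/A_{ii}=-\n_\mu\log f$.
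Eliminating $\n_nA_{nn}$, we find
\[
 \n_\mu H=-\cot\theta\sum_{\alpha<n}
 \frac{(A_{nn}-A_{\alpha\alpha})^2}{A_{\alpha\alpha}}-A_{nn}\n_\mu\log f .
 \qedhere
\]
\end{proof}

\subsection{The principal curvature radii}
The following estimate is the main point of the paper.

\begin{prop}\label{radii}
If $z(t)\le Z$ on $[0,T)$, then $H\le C$ on $\Ct\times[0,T)$, where $C$ depends
only on $n$, $\theta$, $f$, $Z$ and $\max H(\cdot,0)$.
\end{prop}

\begin{proof}
Choose $k$ with $k\sin\theta>\max|\n\log f|$. Then choose $m>0$ so that the
function
\[
 \beta=n+\xi_{n+1}(Z+k-m\xi_{n+1})
\]
equals $-1$ at the pole. Since $\beta$ is a polynomial in
$s=\xi_{n+1}+\cos\theta$, and $s=1$ at the pole, we have $\beta\le-1+C(1-s)$ on
$\Ct$. Let
\[
 P=H+\tfrac12y^2+(k-m\xi_{n+1})\,y .
\]
By Lemma~\ref{height}, $0\le y\le Z$, so $|P-H|\le C$. It therefore suffices to
bound $H$ at a maximum point of $P$ on $\Ct\times[0,T']$, for each $T'<T$. We
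may assume that this point has $t>0$. It does not lie on $\p\Ct$, because there
$y=\xi_{n+1}=0$, and \eqref{bdry} gives
\[
 \n_\mu P\le-A_{nn}(\n_\mu\log f+k\sin\theta)<0 .
\]
Hence $\cL P\ge0$ at the maximum point.

By \eqref{s} and the identity $y_i=A_{ij}s_j$,
\[
 \cL(\tfrac12y^2)=y\,\cL y-\ell A(\n s,\n s),\qquad
 \cL(\xi_{n+1}y)=\xi_{n+1}\cL y+\ell sy\kappa-2\ell(1-s^2).
\]
Here $\ell sy\kappa\ge0$. The eigenvalues of $A$ lie in $[1/\kappa,H]$, so
$A(\n s,\n s)\ge(1-s)/\kappa$. With \eqref{LH} and \eqref{Ly}, we obtain
\begin{equation}\label{LP}
 0\le\cL P\le-\ell H\kappa-\ell\,\frac{1-s}{\kappa}+bF+C,
 \qquad b:=n+\xi_{n+1}(y+k-m\xi_{n+1}).
\end{equation}
Note that $|b|\le C$ and $b\le\beta\le-1+C(1-s)$.

The same eigenvalue bounds give $|F-n\log(1/\kappa)|\le n\log(H\kappa)+C$. Since
$C\log(H\kappa)$ is at most $\frac\ell2H\kappa$ plus a constant, \eqref{LP}
implies
\begin{equation}\label{key}
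 \frac\ell2\,H\kappa+\ell\,\frac{1-s}{\kappa}\le nb\log\frac1\kappa+C .
\end{equation}
If $\kappa\ge1$, the right-hand side is at most $C\kappa$, and so $H\le C$.
If $\kappa<1$, then
\[
 nb\log\frac1\kappa\le-n\log\frac1\kappa+C(1-s)\log\frac1\kappa
 \le-n\log\frac1\kappa+\ell\,\frac{1-s}{\kappa}+C .
\]
In this case \eqref{key} becomes $\frac\ell2H\kappa+n\log(1/\kappa)\le C$. Both
terms are positive, so $1/\kappa\le C$ and $H\kappa\le C$. Again $H\le C$.
\end{proof}

\subsection{The Gauss curvature}
We now use Tso's idea \cite{Tso} of comparing the speed with the support
function. The upper bound for the speed is already known, and it keeps a fixed
center inside the body for a definite time into the past. Thus no barrier is
needed.

\begin{prop}\label{gauss}
If $Z^{-1}\le z(t)\le Z$ on $[0,T)$, then $|F|\le C$ and
$C^{-1}\sigma\le A\le C\sigma$ on $\Ct\times[0,T)$.
\end{prop}

\begin{proof}
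By Proposition~\ref{radii}, $A\le C\sigma$, and so $F\le\Lambda$ for some
$\Lambda>0$. It remains to bound $F$ from below, since this bounds $\det A$ from
below. Put $\rho=\cos\theta/(3Z)$. As $\kappa\ge(\det A)^{-1/n}=(fe^{-F})^{1/n}$,
we can fix $\delta\in(0,T)$ so small that $\Lambda\delta\le\rho$ and
\begin{equation}\label{delta}
 2F-n+\rho\kappa>0\qquad\text{wherever }F\le-\rho/\delta .
\end{equation}
On $[0,\delta]$ the function $F$ is bounded by continuity.

Let $t_1\in(\delta,T)$ and $t_0=t_1-\delta$. After one horizontal translation of
the whole solution, $h=\bar h$ at time $t_1$. Lemma~\ref{height} then gives
$3\rho\ell\le h(\cdot,t_1)\le C$. Since $\p_th\le\Lambda\ell$, we have
$h\ge2\rho\ell$ on $[t_0,t_1]$. The function
\[
 W=(t-t_0)\,\p_th+h-\rho\ell
\]
is positive at $t_0$ and satisfies \eqref{robin}. From
$\p_t^2h=\ell A^{ij}A[\p_th]_{ij}$ we compute
\[
 \p_tW-\ell A^{ij}A[W]_{ij}=\ell\,(2F-n+\rho\kappa).
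\]
At a zero of $W$ we have $(t-t_0)F\le-\rho$, so the right-hand side is positive
by \eqref{delta}. By Lemma~\ref{contact}(i), $W$ has no zero on $[t_0,t_1]$. At
time $t_1$ this gives $\delta\ell F>-h\ge-C$.
\end{proof}

\subsection{Regularity}\label{sec:reg}
On admissible functions, \eqref{scalar} is parabolic and concave in $\n^2h$, and
\eqref{robin} is a linear oblique boundary condition. We use the same two
standard facts as \cite{MW}.

\begin{itemize}
\item[(P1)] Each smooth admissible function is the initial value of a unique
solution of \eqref{scalar} on a maximal interval $[0,T)$. If $t_0<T$, then the
solutions with $C^3$-close initial values also exist on $[0,t_0]$, and
$h(\cdot,t_0)\in C^0(\Ct)$ depends continuously on the initial value.
\item[(P2)] If $|h|\le C$ and $C^{-1}\sigma\le A\le C\sigma$ on
$\Ct\times[0,T)$, where $T\le\infty$, then each space-time derivative of $h$ is
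bounded on $\Ct\times[\delta,T)$ for every $\delta\in(0,T)$. In particular, if
$T<\infty$, the solution extends beyond $T$.
\end{itemize}
The first follows from linear Schauder theory and the inverse function theorem;
see \cite{Lie} and \cite[Section~8.5]{Lun}. The second is the
$C^{2+\alpha,1+\alpha/2}$ estimate for concave uniformly parabolic equations
with oblique boundary conditions, \cite[Theorem~14.22]{Lie} and \cite{Ura},
followed by Schauder estimates on time intervals of fixed length.

\section{The critical scaling}\label{sec:scale}

Let $h_0$ be the support function of $X_0$, and let $h^\tau$ be the maximal
solution of \eqref{scalar} with initial value $\tau h_0$.

\begin{thm}\label{critical}
There is $\tau>0$ such that $h^\tau$ exists for all time and satisfies
\begin{equation}\label{uniform}
 0<\bar h^\tau\le C,\qquad C^{-1}\sigma\le A[h^\tau]\le C\sigma
 \qquad\text{on }\Ct\times[0,\infty).
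\end{equation}
\end{thm}

\begin{proof}
Let $\rho_-=(\max f)^{-1/n}$ and $\rho_+=(\min f)^{-1/n}$. For horizontal $x$,
the cap $\rho_+\ell+\ip{x}{\xi}$ is a stationary subsolution, and
$\rho_-\ell+\ip{x}{\xi}$ is a stationary supersolution. Define
\begin{align*}
 I_+&=\{\tau>0:\ h^\tau(\cdot,t)>\rho_+\ell+\ip{x}{\xi}
      \text{ for some $t$ and some horizontal $x$}\},\\
 I_-&=\{\tau>0:\ h^\tau(\cdot,t)<\rho_-\ell+\ip{x}{\xi}
      \text{ for some $t$ and some horizontal $x$}\}.
\end{align*}
Both sets are open by (P1). Taking $t=0$, we see that $I_-$ contains all small
$\tau$, and that $I_+$ contains all large $\tau$ because $\bar h_0>0$. By
Lemma~\ref{contact}(ii), each of the two inequalities persists once it holds.
They are incompatible at the pole, where $\ip{x}{o}=0$, so $I_+$ and $I_-$ are
disjoint. Since $(0,\infty)$ is connected, some $\tau$ lies in neither set.

Fix this $\tau$, and apply Lemma~\ref{height} at each time of existence. Since
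$\tau\notin I_+$, we have $z\cos\theta\le\min\bar h^\tau\le\rho_+$.
Proposition~\ref{radii} now gives $H\le C$, and hence
$0<\bar h^\tau\le z+\sqrt{Cz}\le C$. Since $\tau\notin I_-$, we have
\[
 \rho_-(1-\cos\theta)\le\max\bar h^\tau\le z+\sqrt{Cz},
\]
so $z$ has a positive lower bound. Proposition~\ref{gauss} gives the bounds for
$A$, and also $|\p_th^\tau|\le C$. Thus $h^\tau$ is bounded on bounded time
intervals, and it exists for all time by (P2).
\end{proof}

\section{Convergence after translation}\label{sec:conv}

We finish by the argument of \cite[Section~5]{MW}, which needs two lemmas.

\begin{lem}\label{velocity}
Exactly one horizontal vector $\eta$ satisfies \eqref{eta}.
\end{lem}

\begin{proof}
The solutions of \eqref{eta} are the critical points of
$\Psi(\eta)=\int_{\Ct}\ell f^{-1}e^{-\ip{\eta}{\xi}/\ell}\,d\sigma$. The Hessian
of $\Psi$ is positive definite, because $\xi_1,\dots,\xi_n$ are linearly
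independent functions. Moreover, $-\ip{\eta}{\xi}\ge\frac12|\eta|\sin\theta$ on
a set whose measure is positive and independent of $\eta\ne0$. Hence
$\Psi\to\infty$ as $|\eta|\to\infty$, and $\Psi$ has exactly one critical point.
\end{proof}

\begin{lem}\label{unique}
Two smooth admissible functions with the same $\det A$ differ by $\ip{a}{\xi}$
for some horizontal $a$.
\end{lem}

\begin{proof}
The surface area measure of $\widehat\Sigma$ consists of $\det A\,d\sigma$ on
the normals of $\Sigma$ and an atom at $-E_{n+1}$. By the divergence theorem,
the atom has mass $\int s\det A\,d\sigma$. So the two bodies have the same
surface area measure. Convex bodies with nonempty interior and equal surface
area measures are translates \cite[Theorem~8.1.1]{Sch}. The translation is
horizontal, since both bodies rest on $\p\RR^{n+1}_+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\eta$ from Lemma~\ref{velocity}. The function $h+t\ip{\eta}{\xi}$ is the
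support function of $X+t\eta$, and it solves \eqref{scalar} with $f$ replaced by
$e^{\ip{\eta}{\xi}/\ell}f$. We may therefore assume that $\eta=0$, so that
\eqref{balance} holds.

\smallskip
\noindent\textit{Step 1. Convergence.}
Let $h=h^\tau$ be given by Theorem~\ref{critical}, and write
$h=\bar h+\ip{x(t)}{\xi}$ with $x(t)$ horizontal. By \eqref{balance} and the
divergence theorem,
\[
 \cJ=\int_{\Ct}\frac{\bar h}f\,d\sigma-\frac1{n+1}\int_{\Ct}\bar h\det A\,d\sigma,
\]
which is bounded by \eqref{uniform}. Lemma~\ref{mono} shows that
$\int_0^\infty D\,dt<\infty$ and that $M(t)$ converges as $t\to\infty$. Now
\[
 M(t)=\int_{\Ct}\frac{\bar h\,\xi'}{\ell f}\,d\sigma+Gx(t),\qquad
 G_{ij}:=\int_{\Ct}\frac{\xi_i\xi_j}{\ell f}\,d\sigma,
\]
and $G$ is positive definite. Hence $x(t)$ is bounded, and so is $h$.

By (P2), all derivatives of $h$ are bounded for $t\ge1$. In particular, $D$ is
Lipschitz and integrable on $[1,\infty)$, so $D\to0$. Every sequence of times
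tending to infinity thus has a subsequence along which $h$ converges smoothly
to an admissible function with $D=0$, that is, with $\det A=1/f$. By
Lemma~\ref{unique}, two such limits differ by some $\ip{a}{\xi}$. They have the
same value of $M$, so $Ga=0$ and $a=0$. Therefore $h(\cdot,t)$ converges smoothly
to an admissible function $h^*$, and $X$ converges smoothly to
$X^*=\n h^*+h^*\nu$, which has Gauss curvature $f$.

\smallskip
\noindent\textit{Step 2. Uniqueness of $\tau$.}
Suppose that $\tau_1<\tau_2$ both have the stated properties. Since
$\bar h_0>0$, there are a horizontal $x$ and an $\varepsilon>0$ such that
$h^{\tau_2}-h^{\tau_1}-\ip{x}{\xi}>\varepsilon\ell$ at $t=0$. By
Lemma~\ref{contact}(ii), this holds for all $t$. Evaluating at the pole, we see
that the two limits have different heights. This contradicts
Lemma~\ref{unique}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CY} S.-Y. Cheng and S.-T. Yau,
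\emph{On the regularity of the solution of the $n$-dimensional Minkowski
problem}, Comm. Pure Appl. Math. \textbf{29} (1976), 495--516.

\bibitem{CW} K.-S. Chou and X.-J. Wang,
\emph{A logarithmic Gauss curvature flow and the Minkowski problem},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{17} (2000), 733--751.

\bibitem{HHI} J. Hu, Y. Hu and M. N. Ivaki,
\emph{Capillary $L_p$ Minkowski flows}, arXiv:2509.06110.

\bibitem{HIS} Y. Hu, M. N. Ivaki and J. Scheuer,
\emph{Capillary Christoffel--Minkowski problem}, arXiv:2504.09320.

\bibitem{Lie} G. M. Lieberman,
\emph{Second order parabolic differential equations}, World Scientific, 1996.

\bibitem{Lun} A. Lunardi,
\emph{Analytic semigroups and optimal regularity in parabolic problems},
Birkh\"auser, 1995.

\bibitem{MWW} X. Mei, G. Wang and L. Weng,
\emph{The capillary Minkowski problem}, Adv. Math. \textbf{469} (2025).

\bibitem{MWW-W} X. Mei, G. Wang and L. Weng,
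\emph{Convex capillary hypersurfaces of prescribed curvature problem},
arXiv:2504.14392.

\bibitem{MWW-GCF} X. Mei, G. Wang and L. Weng,
\emph{The capillary Gauss curvature flow}, arXiv:2506.09840.

\bibitem{MWWX} X. Mei, G. Wang, L. Weng and C. Xia,
\emph{Alexandrov--Fenchel inequalities for convex hypersurfaces in the
half-space with capillary boundary II}, Math. Z. \textbf{310} (2025).

\bibitem{MW} X. Mei and L. Weng,
\emph{A capillary logarithmic Gauss curvature flow and the capillary Minkowski
problem}, arXiv:2611.12455.

\bibitem{Nir} L. Nirenberg,
\emph{The Weyl and Minkowski problems in differential geometry in the large},
Comm. Pure Appl. Math. \textbf{6} (1953), 337--394.

\bibitem{Pog} A. V. Pogorelov,
\emph{The Minkowski multidimensional problem}, V. H. Winston \& Sons, 1978.

\bibitem{Sch} R. Schneider,
\emph{Convex bodies: the Brunn--Minkowski theory}, second expanded edition,
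Cambridge University Press, 2014.

\bibitem{Tso} K. Tso,
\emph{Deforming a hypersurface by its Gauss--Kronecker curvature},
Comm. Pure Appl. Math. \textbf{38} (1985), 867--882.

\bibitem{Ura} N. N. Ural'tseva,
\emph{A nonlinear problem with an oblique derivative for parabolic equations},
J. Math. Sci. \textbf{70} (1994), 1817--1827.

\end{thebibliography}

\end{document}
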